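\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{\Large\bf On the expectation of purely discontinuous additive functionals
of subordinate Brownian motions: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vondra\v{c}ek and Wagner showed that, under a Fuchsian condition on $F$, if the sum
$\sum_{s>0}F(X_{s-},X_s)$ over the jumps of a subordinate Brownian motion $X$ is almost
surely finite, then its expectation is bounded in the starting point. We give a short
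proof that rests on a comparison of two Gaussian densities and one application of the
strong Markov property. It uses no Harnack inequality and no Green function estimates.
The proof works for every subordinator, without scaling conditions, and gives an explicit
bound.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $X=(X_t,\P_x)$ be a L\'evy process in $\R^d$, $d\ge1$, and let
$F:\R^d\times\R^d\to[0,\infty)$ be a bounded Borel function that is zero on the diagonal.
We consider the additive functional
$$
A^F_t:=\sum_{0<s\le t}F(X_{s-},X_s)\,,\qquad A^F_\infty:=\lim_{t\to\infty}A^F_t\,.
$$
In general $A^F_\infty$ can be finite almost surely and have infinite expectation.
Schilling and Vondra\v{c}ek \cite[Theorem 4.15]{SV}, following work of Ben-Ari and Pinsky
\cite{B-AP} on diffusions, gave a decay condition on $F$ that rules this out for isotropic
stable processes. Vondra\v{c}ek and Wagner \cite[Theorem 1.1]{VW} extended the result to
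a class of subordinate Brownian motions.

The purpose of this note is to prove the theorem of \cite{VW} by elementary means. Let $W$
be the Brownian motion in $\R^d$ with transition density $g_s(y-x)$, where
$g_s(y)=(4\pi s)^{-d/2}e^{-|y|^2/(4s)}$. Let $S$ be a subordinator, independent of $W$
and not identically zero. Thus $\E[e^{-\lambda S_t}]=e^{-t\phi(\lambda)}$ with
$$
\phi(\lambda)=b\lambda+\int_{(0,\infty)}(1-e^{-\lambda s})\,\mu(ds)>0\,,\qquad \lambda>0\,,
$$
where $b\ge0$ is the drift and $\mu$ the L\'evy measure of $S$. From now on
$X_t:=W_{S_t}$, and both $W$ and $X$ start at $x$ under $\P_x$. Put
$\Phi(r):=1/\phi(r^{-2})$ for $r>0$ and $\Phi(0):=0$. The Fuchsian condition of \cite{VW}
requires that, for some $C>0$ and $\beta>1$,
\begin{equation}\label{e:fuchsian}
F(x,y)\le C\,\frac{\Phi(|x-y|)^\beta}{1+\Phi(|x|)^\beta+\Phi(|y|)^\beta}\,,
\qquad x,y\in\R^d.
\end{equation}

\begin{thm}\label{t:main}
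Let $X$ be any subordinate Brownian motion, and let $F:\R^d\times\R^d\to[0,\infty)$ be a
bounded Borel function satisfying \eqref{e:fuchsian} with $\beta>1$. If
$\P_0(A^F_\infty<\infty)>0$, then $\sup_{x\in\R^d}\E_x[A^F_\infty]<\infty$. More precisely,
for every $a>0$ with $\P_0(A^F_\infty\le a)>0$,
\begin{equation}\label{e:main}
\sup_{x\in\R^d}\E_x[A^F_\infty]\le\frac{a+M+K}{\P_0(A^F_\infty\le a)}\,,
\end{equation}
where $M:=C\vee\|F\|_\infty$ and $K:=1200\,dM\beta/(\beta-1)$.
\end{thm}

This contains \cite[Theorem 1.1]{VW}. There it is assumed in addition that $F$ is
symmetric, that $\P_x(A^F_\infty<\infty)=1$ for all $x$, and that $\phi$ is a complete
Bernstein function satisfying
$$
a_1\lambda^{\delta_1}\le\frac{\phi(\lambda u)}{\phi(u)}\le a_2\lambda^{\delta_2}\,,
\qquad \lambda\ge1,\ u>0\,,
$$
with $a_1,a_2>0$ and $0<\delta_1\le\delta_2<1\wedge\frac d2$. The decay of $F$ at infinity
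cannot be dropped, see \cite[Theorem 1.3]{VW}.

The proofs in \cite{SV,VW}, the only earlier ones we know of, bound
$\E_x[\exp(-A^F_\infty)]$ from below uniformly in $x$. In \cite{VW} this takes sharp Green
function estimates in balls, a 3G-type inequality, conditioned processes, a Harnack
inequality for $F$-harmonic functions that is uniform over rescalings of $X$, and a hitting
theorem for annuli. We work with first moments instead. In Section \ref{s:comparison} we
show that
$$
\E_x[A^F_t]\le\E_0[A^F_t]+K\qquad\text{for all }x\in\R^d,\ t>0\,,
$$
whether or not $A^F_\infty$ is finite. In Section \ref{s:proof-main} we stop the process
when $A^F$ exceeds $a$. The inequality above then bounds $\E_0[A^F_t]$ by a constant plus
a fraction of itself, and the theorem follows.

Theorem \ref{t:main} has two quick consequences, which are proved in Section
\ref{s:proof-cor}.

\begin{corollary}\label{c:dichotomy}
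Let $F$ be a bounded non-negative Borel function satisfying \eqref{e:fuchsian} with
$\beta>1$. Then either $\P_x(A^F_\infty=\infty)=1$ for every $x$, or
$\sup_{x\in\R^d}\E_x[A^F_\infty]<\infty$.
\end{corollary}

For the second one, realize $X$ on the Skorokhod space. As in \cite{SV}, let $I_2(X)$ be
the class of bounded symmetric real Borel functions $F$ that are zero on the diagonal and
satisfy $\E_x[A^{F^2}_t]<\infty$ for all $x$ and $t$. For $F\in I_2(X)$ with $\inf F>-1$,
let $\wt\P_x$ be the purely discontinuous Girsanov transform of $\P_x$. Its density up to
time $t$ is the stochastic exponential of the purely discontinuous martingale with jumps
$F(X_{s-},X_s)$, see \cite[Section 2]{SV}. Writing $\HH$ for relative entropy, we obtain
the following extension of the entropy bound in \cite[Theorem 1.5(a)]{VW}.

\begin{corollary}\label{c:entropy}
Let $F\in I_2(X)$ with $\inf F>-1$, and suppose that $|F|$ satisfies \eqref{e:fuchsian}
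with some $\beta>1/2$. Then either $\wt\P_x\perp\P_x$ for every $x$, or
$\sup_{x\in\R^d}\HH(\P_x;\wt\P_x)<\infty$.
\end{corollary}

We close the introduction with the sources of our two main steps. Stopping an additive
functional at a fixed level in order to bound its mean is a classical device. The closest
version we know is due to Batty \cite[Lemma 2.2]{B}, and was adapted to L\'evy processes by
Kolb and Savov \cite[Section 4]{KS}. It bounds the mean of $A_t=\int_0^tf(X_s)\,ds$ by
$a/\inf_y\P_y(A_t\le a)$, with the infimum taken over the support of $f$. Our comparison
inequality makes it possible to replace such an infimum by the value at one point.
Comparing two starting points for $W$ first, and averaging over $S$ afterwards, is the
approach used by B\"ottcher, Schilling and Wang \cite{BSW} for total variation estimates.
No result from these papers, or from \cite{SV,VW}, is used in the proof of Theorem
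\ref{t:main}.

\section{Comparison of starting points}\label{s:comparison}

Throughout this section $F$ is bounded, non-negative and Borel, and satisfies
\eqref{e:fuchsian} with $\beta>1$. Since $\phi$ is increasing and concave with
$\phi(0+)=0$,
\begin{equation}\label{e:phi}
\phi(\lambda u)\le(1\vee\lambda)\,\phi(u)\,,\qquad \lambda,u>0\,.
\end{equation}
Apart from the strong Markov property, we need two textbook facts. First, the L\'evy
measure of $X$ is
\begin{equation}\label{e:nu}
\nu(B)=\int_{(0,\infty)}\P_0(W_s\in B)\,\mu(ds)\,,\qquad B\subset\R^d\setminus\{0\}
\text{ Borel},
\end{equation}
see \cite[Theorem 30.1]{Sa}. Second, by the compensation formula \cite[Section O.5]{Be},
\begin{equation}\label{e:compensation}
\E_x[A^F_t]=\E_x\int_0^th(X_u)\,du\,,\qquad\text{where }\
h(y):=\int_{\R^d}F(y,y+z)\,\nu(dz)\,.
\end{equation}

\begin{lemma}\label{l:rate}
Let $c:=4dM\beta/(\beta-1)$. Then $h(y)\le c/(1\vee\Phi(|y|))$ for all $y\in\R^d$.
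\end{lemma}

\begin{proof}
We have $\E_0|W_s|^2=2ds$, and $1\wedge u\le2(1-e^{-u})$ for $u\ge0$. Hence \eqref{e:nu}
and Chebyshev's inequality give, for $r>0$,
$$
\nu(|z|\ge r)\le\int_{(0,\infty)}\Big(1\wedge\frac{2ds}{r^2}\Big)\mu(ds)
\le4d\int_{(0,\infty)}(1-e^{-s/r^2})\,\mu(ds)\le\frac{4d}{\Phi(r)}\,.
$$
For $u>0$, the set $\{z:\Phi(|z|)>u\}$ is the union of the nested sets $\{|z|\ge r\}$ with
$\Phi(r)>u$. Therefore $\nu(\Phi(|z|)>u)\le4d/u$.

Put $m:=1\vee\Phi(|y|)$. By \eqref{e:fuchsian} and the definition of $M$, we have
$F(y,y+z)\le M\big(1\wedge(\Phi(|z|)/m)^\beta\big)$. Integrating over level sets, we get
\[
h(y)\le M\int_0^1\nu\big(\Phi(|z|)>m\,u^{1/\beta}\big)\,du
\le\frac{4dM}{m}\int_0^1u^{-1/\beta}\,du=\frac cm\,.\qedhere
\]
\end{proof}

The next lemma takes the place of the Harnack inequality.

\begin{lemma}\label{l:comparison}
Let $f:\R^d\to[0,\infty)$ be a bounded Borel function with $f(y)\le\phi(|y|^{-2})$ for
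$y\ne0$. Then for all $x\in\R^d$ and $t>0$,
$$
\E_x\int_0^tf(X_u)\,du\le\E_0\int_0^tf(X_u)\,du+300\,.
$$
\end{lemma}

\begin{proof}
We may assume $x\neq0$. Put $r:=|x|/2$ and $D(s):=\E_x[f(W_s)]-\E_0[f(W_s)]$. We claim
that
\begin{equation}\label{e:D}
D(s)\le\phi(r^{-2})\quad\text{for }s\ge0\,,\qquad\quad
D(s)\le6\,(r^2/s)^{1/4}\phi(1/s)\quad\text{for }s\ge r^2.
\end{equation}
Clearly $D(0)\le f(x)\le\phi(r^{-2})$. For $s>0$ let
$$
\eps:=\frac r{\sqrt s}\,,\qquad Z:=\frac{\langle x,W_s\rangle}{|x|\sqrt s}\,.
$$
Under $\P_x$ the variable $Z$ is normal with mean $2\eps$ and variance $2$. Moreover,
$$
\frac{g_s(W_s)}{g_s(W_s-x)}=\exp\Big(\frac{|x|^2-2\langle x,W_s\rangle}{4s}\Big)
=e^{-\eps(Z-\eps)}\,,
$$
so that $D(s)=\E_x[(1-e^{-\eps(Z-\eps)})f(W_s)]$. On $\{Z\le\eps\}$ the integrand is not
positive. On $\{Z>\eps\}$ its first factor is at most $1\wedge\eps Z$, and
$|W_s|\ge\sqrt s\,Z>r$. Thus
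\begin{equation}\label{e:DZ}
D(s)\le\E_x\big[(1\wedge\eps Z)\,\phi(s^{-1}Z^{-2});\,Z>\eps\big]\le\phi(r^{-2})\,,
\end{equation}
which is the first bound in \eqref{e:D}. If $s\ge r^2$, then $\eps\le1$, and on
$\{Z>\eps\}$ also $\eps/Z\le1$. So on this event, by \eqref{e:phi},
$$
\eps Z\,\phi(s^{-1}Z^{-2})\le\Big(\eps Z+\frac\eps Z\Big)\phi(1/s)
\le\sqrt\eps\,\big(Z+Z^{-1/2}\big)\,\phi(1/s)\,.
$$
Here $\E_x|Z|\le(4\eps^2+2)^{1/2}\le3$. Since the density of $Z$ is at most $\frac12$, also
$\E_x[|Z|^{-1/2}]\le1+\frac12\int_{-1}^1|z|^{-1/2}dz=3$. Inserting this in \eqref{e:DZ}
gives the second bound in \eqref{e:D}.

It remains to average over the subordinator. By Markov's inequality, for $s>0$,
\begin{equation}\label{e:U}
\int_0^\infty\P(S_u\le2s)\,du\le e^2\int_0^\infty\E[e^{-S_u/s}]\,du=\frac{e^2}{\phi(1/s)}\,.
\end{equation}
Let $s_k:=2^kr^2$, and split $[0,\infty)$ into $I_0:=[0,2s_0]$ and $I_k:=(s_k,2s_k]$,
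$k\ge1$. By \eqref{e:D}, we have $D\le6\cdot2^{-k/4}\phi(1/s_k)$ on $I_k$ for every
$k\ge0$. Using the independence of $W$ and $S$, and then \eqref{e:U}, we obtain
\begin{align*}
\E_x\int_0^tf(X_u)\,du-\E_0\int_0^tf(X_u)\,du
&=\int_0^t\E[D(S_u)]\,du\\
&\le\sum_{k\ge0}6\cdot2^{-k/4}\phi(1/s_k)\int_0^\infty\P(S_u\in I_k)\,du\\
&\le6e^2\sum_{k\ge0}2^{-k/4}<300\,.\qedhere
\end{align*}
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof-main}

Write $A=A^F$, fix $t>0$ and put $v(x):=\E_x[A_t]$. By Lemma \ref{l:rate}, the function
$f=h/c$ is at most $1$ and satisfies the assumption of Lemma \ref{l:comparison}. Since
$K=300c$, formula \eqref{e:compensation} gives
\begin{equation}\label{e:v}
v(0)\le ct<\infty\qquad\text{and}\qquad v(x)\le v(0)+K\quad\text{for all }x\in\R^d.
\end{equation}
As $t$ is arbitrary, $A$ is $\P_0$-a.s.\ finite at all finite times. It is then
right-continuous and non-decreasing, with jumps at most $M$.

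Since $\P_0(A_\infty<\infty)>0$, there is $a>0$ with $p:=\P_0(A_\infty\le a)>0$. Fix any
such $a$, and consider the stopping time $T:=\inf\{u>0:A_u>a\}$. Then
$\{T=\infty\}=\{A_\infty\le a\}$, and $A_T\le a+M$ on $\{T<\infty\}$. Consequently
$$
A_t\le a+M+\ind_{\{T<\infty\}}\,(A_{T+t}-A_T)\,.
$$
By the strong Markov property at $T$ and \eqref{e:v},
$$
v(0)\le a+M+\E_0[v(X_T);\,T<\infty]\le a+M+(1-p)\big(v(0)+K\big)\,.
$$
Because $v(0)$ is finite, this can be rearranged as $p\,(v(0)+K)\le a+M+K$. Hence, by
\eqref{e:v} again,
$$
\E_x[A_t]\le v(0)+K\le\frac{a+M+K}{p}\qquad\text{for all }x\in\R^d.
$$
The right-hand side does not depend on $t$, and \eqref{e:main} follows by monotone
convergence.\qed

\section{Proofs of Corollaries \ref{c:dichotomy} and \ref{c:entropy}}\label{s:proof-cor}

\begin{proof}[Proof of Corollary \ref{c:dichotomy}]
Suppose that $\P_w(A^F_\infty<\infty)>0$ for some $w\in\R^d$, and let
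$F_w(x,y):=F(x+w,y+w)$. We have $|x|\le2(|x+w|\vee|w|)$, and $\Phi(2r)\le4\Phi(r)$ by
\eqref{e:phi}. Hence $\Phi(|x|)^\beta\le4^\beta\big(\Phi(|x+w|)^\beta+\Phi(|w|)^\beta\big)$,
and $F_w$ satisfies \eqref{e:fuchsian} with $C$ replaced by $4^\beta(1+2\Phi(|w|)^\beta)C$.
The law of $A^{F_w}_\infty$ under $\P_x$ is the law of $A^F_\infty$ under $\P_{x+w}$, so
Theorem \ref{t:main} applied to $F_w$ gives $\sup_x\E_x[A^F_\infty]<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:entropy}]
We use \cite[Theorem 1.1(a) and (\~c)]{SV}, which hold for every conservative symmetric
right Markov process in $\R^d$ and every $F\in I_2(X)$ with $\inf F>-1$. They state that
$\wt\P_x\perp\P_x$ whenever $\P_x(A^{F^2}_\infty=\infty)=1$, and that
$$
\HH(\P_x;\wt\P_x)=\E_x\Big[\sum_{s>0}\big(F-\log(1+F)\big)(X_{s-},X_s)\Big]\,.
$$
The values of $F$ lie in a compact subset of $(-1,\infty)$, so $F-\log(1+F)\le c'F^2$ for
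some constant $c'$. Thus $\HH(\P_x;\wt\P_x)\le c'\,\E_x[A^{F^2}_\infty]$. Finally, $F^2$
satisfies \eqref{e:fuchsian} with constant $C^2$ and exponent $2\beta>1$, and the claim
follows from Corollary \ref{c:dichotomy} applied to $F^2$.
\end{proof}

\end{document}
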